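\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\ES}{\textsc{EdgeSub}}
\newcommand{\es}[1]{\#\mathsf{EdgeSub}(#1)}
\newcommand{\Hom}[1]{\#\mathsf{Hom}(#1)}
\newcommand{\cp}[1]{\#\mathsf{cpHom}(#1)}
\newcommand{\Aut}[1]{\#\mathsf{Aut}(#1)}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\fr}{\mathbin{\sharp}}
\newcommand{\Wone}{\mathsf{W[1]}}
\newcommand{\Fp}{\mathbb{F}_p}

\title{Counting Small Subgraphs with Hereditary Properties\\ and Edge-Transitive Expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a graph property $\Phi$, the problem $\#\ES(\Phi)$ asks how many $k$-edge subgraphs of a given graph satisfy $\Phi$. Peyerimhoff, Roth, Schmitt, Stix and Vdovina classified its complexity for minor-closed $\Phi$. We classify it for all hereditary $\Phi$. Three types occur: the largest treewidth in the homomorphism expansion of the count is bounded, of order $\sqrt k$, or of order $k$. The first type is fixed-parameter tractable, and the other two are $\#\Wone$-hard. The second type does not occur among minor-closed properties.

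The proof places an edge-transitive graph on many copies of an edge of a carefully chosen forbidden graph. A $p$-group action then reduces the analysis of the coefficients to four values of $\Phi$.

The boundary between tractable and hard properties is the same modulo every odd prime. We also answer two questions of Peyerimhoff et al.: counting bipartite $k$-edge subgraphs is hard modulo $2$, and $p$-groups give Cayley graph expanders of degree $4$ for every odd prime $p$.
\end{abstract}

\section{Introduction}
Counting the occurrences of a small pattern in a large graph is a basic task in database theory and network analysis, and a central subject of parameterized complexity~\cite{CM,CDM}. We consider patterns described by a graph property $\Phi$. Given a graph $G$ and an integer $k$, the problem $\#\ES(\Phi)$ asks for the number $\es{\Phi,k\to G}$ of sets of $k$ edges of $G$ that form a graph satisfying $\Phi$. It is \emph{fixed-parameter tractable} if it can be solved in time $f(k)\cdot|G|^{O(1)}$ for a computable function $f$.

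This number has a unique expansion as a finite linear combination of homomorphism counts,
\begin{equation}\label{eq:hom}
\es{\Phi,k\to G}=\sum_H c_{\Phi,k}(H)\cdot\Hom{H\to G}.
\end{equation}
Curticapean, Dell and Marx~\cite{CDM} showed that such a combination is as hard to evaluate as its hardest term. Let $\tw_\Phi(k)$ be the largest treewidth of a graph $H$ with $c_{\Phi,k}(H)\ne0$, or $0$ if there is none. Evaluating the terms one by one takes time $f(k)\cdot|G|^{\tw_\Phi(k)+O(1)}$.

Roth, Schmitt and Wellnitz~\cite{RSW} observed that the problem is tractable if $\Phi$ is trivially true or has \emph{bounded matching number}, meaning that the graphs satisfying $\Phi$ contain no matchings beyond a fixed size. They proved that all other minor-closed properties are $\#\Wone$-hard. Peyerimhoff, Roth, Schmitt, Stix and Vdovina~\cite[Theorem~1.1]{P} completed the fine-grained version of this dichotomy; see also the joint journal paper~\cite{PJ}. Outside minor-closed properties, we know only of sufficient criteria, individual cases such as claw-freeness~\cite{RSW} and bipartiteness~\cite[Theorem~1.2]{P}, and constraints on vertex degrees~\cite{AGRS}. Hereditary classes have been classified when a single pattern from the class is part of the input~\cite{CM,GR}. Those results do not apply to~\eqref{eq:hom}, where the contributions of different patterns can cancel.

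Our main result covers every \emph{hereditary} property, that is, every property closed under deleting vertices. We call a reduction \emph{size-preserving} if it increases the number of vertices by a factor depending only on the parameter.

\begin{theorem}\label{thm:main}
Every computable hereditary graph property $\Phi$ has exactly one of the following types.
\begin{enumerate}
\item[(I)] $\Phi$ is trivially true or has bounded matching number. Then $\tw_\Phi$ is bounded and $\#\ES(\Phi)$ is fixed-parameter tractable.
\item[(II)] $\Phi$ has unbounded matching number and fails on some matching. Then $\tw_\Phi(k)=O(\sqrt k)$, and $\tw_\Phi(k)=\Omega(\sqrt k)$ for infinitely many $k$. The problem $\#\ES(\Phi)$ is $\#\Wone$-hard and can be solved in time $f(k)\cdot|G|^{O(\sqrt k)}$. Counting $r$-cliques has a size-preserving reduction to it with $k=O(r^2)$.
\item[(III)] $\Phi$ is not trivially true and holds on all matchings. Then $\tw_\Phi(k)=\Theta(k)$ and $\#\ES(\Phi)$ is $\#\Wone$-hard. For every computable property $\Psi$, counting the $\ell$-edge subgraphs satisfying $\Psi$ has a size-preserving reduction to it with $k=O(\ell\log\ell)$.
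\end{enumerate}
\end{theorem}

A property closed under taking subgraphs cannot have type~II. The dichotomy for minor-closed properties therefore extends unchanged to all computable subgraph-closed ones. Examples of the two hard types are the following.
\begin{itemize}
\item Type II: split graphs, threshold graphs and complete multipartite graphs.
\item Type III: triangle-free graphs, $3$-colourable graphs, $2$-degenerate graphs, chordal graphs, perfect graphs, interval graphs, cographs and line graphs.
\end{itemize}

We next turn to the problem $\#_p\ES(\Phi)$ of computing the count modulo a prime $p$. Hardness was shown in~\cite{P} for forests modulo odd primes, and modulo $3$ for the minor-closed properties of unbounded matching number that have a forbidden minor of degree at most $2$. Both are special cases of the following dichotomy.

\begin{theorem}\label{thm:odd}
Let $p$ be an odd prime and $\Phi$ a computable hereditary property. Then $\#_p\ES(\Phi)$ is fixed-parameter tractable if $\Phi$ has type~I, and $\mathsf{Mod}_p\Wone$-hard otherwise.
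\end{theorem}

The prime $2$ behaves differently, since matchings can be counted efficiently modulo $2$~\cite{CDH}. Peyerimhoff et al.\ asked whether bipartite subgraphs are tractable modulo $2$ as well. We show that they are hard.

\begin{theorem}\label{thm:two}
Let $\Phi$ be a computable hereditary property. Suppose that $\Phi$ has type~II, or that $\Phi$ is not trivially true and holds on all bipartite graphs. Then $\#_2\ES(\Phi)$ is $\mathsf{Mod}_2\Wone$-hard.
\end{theorem}

Our proofs need $p$-group expanders with two generators of small order. Peyerimhoff et al.\ asked for the least number of generators of a family of $p$-group Cayley graph expanders. They obtained $2$ for $p\le13$, and at most $(p+3)/2$ for general odd $p$. Known constructions of groups with property~(T) can be combined to give the optimal value.

\begin{theorem}\label{thm:exp}
For every odd prime $p$ there are finite $p$-groups of unbounded order, each generated by two elements $a,b$ of order $p$, whose Cayley graphs with respect to $\{a^{\pm1},b^{\pm1}\}$ are $4$-regular expanders.
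\end{theorem}

\paragraph{Lower Bounds without ETH.}
The bound in~\cite[Theorem~1.1]{P} excludes the running time $f(k)\cdot|G|^{o(k/\log k)}$ under the Exponential Time Hypothesis. The same implication holds for every property of type~III, by Lemma~\ref{lem:extract}, Proposition~\ref{prop:sparse} and Marx's theorem~\cite{Marx}. However, refutations of that hypothesis were announced in 2026; see~\cite{MIT}. We have therefore stated our results as treewidth bounds and reductions, which need no hypothesis.

\subsection*{Technical Overview}
We use the framework of~\cite{RSW,P}. A \emph{fracture} of a graph $H$ splits each vertex into pieces and distributes its edges among them. The coefficient of a $k$-edge graph $H$ in~\eqref{eq:hom} is proportional to the \emph{indicator} $a(\Phi,H)$, a signed sum of $\Phi$ over all fractures of $H$. If a $p$-group acts on $H$, only the invariant fractures contribute modulo $p$. For the Cayley graphs of~\cite{P}, there is one invariant fracture for each partition of the generating set, and $\Phi$ has to be evaluated on all of them. For a general hereditary property these values are unknown.

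\paragraph{Construction of Edge-Transitive Expanders.}
We use bipartite expanders $X$ in which the stabiliser of a vertex rotates the edges at that vertex. For odd $p$ the graph $X$ is $p$-regular, so an invariant fracture either keeps these $p$ edges together or separates them all. This remains true if we attach further edges, provided that the stabiliser fixes them.

\paragraph{Analysis of the Indicators.}
Consider triangle-freeness, and let $H$ consist of $X$ and a new vertex adjacent to all of $X$. We may split the vertices on one side of $X$, or on both sides, into leaves.
\begin{center}
\begin{tabular}{lccc}
Split vertices & Resulting graph & $\Phi$ & Sign\\\hline
none & $H$ & $0$ & $+$\\
left side & a tree & $1$ & $-$\\
right side & a tree & $1$ & $-$\\
both sides & a star and a matching & $1$ & $+$
\end{tabular}
\end{center}
The signed sum is $-1$. We show that, modulo $p$, it is also a sum of indicators of graphs that contain $X$. One of these indicators is therefore non-zero, although we do not determine which. For a general property, the extra vertex is replaced by a structure built from a forbidden graph. We choose that graph minimal in an order that allows one edge to be removed and the stars at its ends to be copied arbitrarily often.

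Several ingredients have counterparts for vertex-induced subgraphs. Edge-transitive $p$-group actions were used by D\"orfler et al.~\cite{DRSW}. Focke and Roth~\cite{FR} treat hereditary properties by copying the ends of an edge of a forbidden graph. D\"oring, Marx and Wellnitz~\cite{DMW} search among the fixed points of a $p$-group for a non-zero coefficient. The additions here are the four-term criterion for fractures (Lemma~\ref{lem:four}) and the choice of the forbidden graph (Proposition~\ref{prop:sparse}).

\subsection*{Conclusion and Open Questions}
It was conjectured in~\cite{RSW} that $\#\ES(\Phi)$ is $\#\Wone$-hard unless, for each $k$, either $\Phi$ or its negation has matching number bounded by a fixed constant on $k$-edge graphs. Theorem~\ref{thm:main} confirms this for hereditary properties. Some assumption on $\Phi$ is necessary, as it is for induced subgraphs~\cite{CDN}. Let $\Phi$ say that a $k$-edge graph has a vertex of degree greater than $(k+1)/2$. Both $\Phi$ and its negation allow matchings of size $\Omega(k)$. But such a vertex is unique, so the count equals
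\[
\sum_{v\in V(G)}\ \sum_{j>(k+1)/2}\binom{\deg v}{j}\binom{|E(G)|-\deg v}{k-j}
\]
and can be computed in polynomial time. A classification of all properties remains open, as do the following two points.

\begin{question}
Which properties of type~III are tractable modulo $2$? Can the factor $\log\ell$ in Theorem~\ref{thm:main} be removed?
\end{question}

\section{Preliminaries}
\subsection{Graphs and Homomorphisms}
Graphs are finite and simple, and $M_t$ is the matching with $t$ edges. For $A\subseteq E(G)$, the graph $G[A]$ consists of the edges in $A$ and their ends. Our problems evaluate $\Phi$ only on graphs without isolated vertices. We therefore agree that \emph{isolated vertices are deleted before $\Phi$ is evaluated}. A hereditary property stays hereditary under this convention and keeps its type.

For a partition $\theta$, put $\mu(\theta)=\prod_{B\in\theta}(-1)^{|B|-1}(|B|-1)!$. The number of subgraphs of $G$ isomorphic to $F$ is
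\begin{equation}\label{eq:lovasz}
\frac1{\Aut F}\sum_\theta\mu(\theta)\cdot\Hom{F/\theta\to G},
\end{equation}
where $\theta$ ranges over the partitions of $V(F)$ into independent sets, and $F/\theta$ is the simple graph obtained by identifying each block to a vertex~\cite{Lov,CDM}. Summing over the $k$-edge graphs $F$ without isolated vertices that satisfy $\Phi$ gives~\eqref{eq:hom}.

An \emph{$H$-coloured graph} is a graph $G$ with a homomorphism $c\colon G\to H$. The colour of an edge of $G$ is its image in $H$. We write $\cp{H\to G}$ for the number of homomorphisms $\varphi\colon H\to G$ with $c\circ\varphi=\mathrm{id}$.

A family of graphs of bounded degree consists of \emph{expanders} if there is $h>0$ such that every bipartition $(U,U')$ of the vertex set of a member is crossed by at least $h\min(|U|,|U'|)$ edges. We need two facts about an $n$-vertex member of such a family. Its treewidth is $\Omega(n)$~\cite{GM}. Moreover, it contains as a minor every graph $F$ with $|V(F)|+|E(F)|\le\varepsilon n/\log n$, where $\varepsilon>0$ depends only on the family~\cite[Theorem~1.1]{CN}.

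\subsection{Parameterized Complexity}
Our reductions are parameterized Turing reductions. They run in time $f(\ell)\cdot|G|^{O(1)}$, where $\ell$ is the parameter and $f$ is computable, and their queries have parameter at most $f(\ell)$. They are size-preserving if every query graph has at most $f(\ell)\cdot|V(G)|$ vertices. As in~\cite{P}, a problem is $\#\Wone$-hard if counting $r$-cliques reduces to it, and $\mathsf{Mod}_p\Wone$-hard if counting $r$-cliques modulo $p$ does.

\subsection{Fractured Graphs}
The notions in this subsection are from~\cite{RSW}. The lemmas are versions of known facts~\cite{RSW,CDM,Marx}, and we include proofs of the forms we need.

A \emph{fracture} $\sigma$ of $H$ assigns to each vertex $v$ a partition $\sigma_v$ of the edges at $v$. The graph $H\fr\sigma$ has a vertex $(v,B)$ for each block $B$ of each $\sigma_v$. An edge $e=uv$ of $H$ becomes an edge between the vertices $(u,B)$ and $(v,B')$ with $e\in B\cap B'$. Write $\tau\le\sigma$ if every $\tau_v$ refines $\sigma_v$. The fractures form a product of partition lattices, with meet $\wedge$ and top element $\top$. Its M\"obius function satisfies
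\[
\mu(\sigma,\top)=\prod_{v}(-1)^{|\sigma_v|-1}(|\sigma_v|-1)!,
\]
the product being over the non-isolated vertices. The \emph{indicator} is
\[
a(\Phi,H)=\sum_\sigma\mu(\sigma,\top)\,\Phi(H\fr\sigma).
\]
The fractures of $H\fr\tau$ correspond to the fractures of $H$ below $\tau$. M\"obius inversion therefore gives
\begin{equation}\label{eq:inv}
\Phi(H\fr\sigma)=\sum_{\tau\le\sigma}a(\Phi,H\fr\tau).
\end{equation}

\begin{lemma}\label{lem:coef}
If $H$ has $k$ edges and no isolated vertices, then $c_{\Phi,k}(H)=a(\Phi,H)/\Aut H$.
\end{lemma}
\begin{proof}
Let $F$ also have $k$ edges and no isolated vertices. A homomorphism $F\to H$ that is bijective on edges is the same as a partition $\theta$ together with an isomorphism $F/\theta\to H$. It is also the same as a fracture $\sigma$ together with an isomorphism $F\to H\fr\sigma$. The fibre over $v$ has $|\sigma_v|$ elements, so $\mu(\theta)=\mu(\sigma,\top)$. Hence
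\[
\Aut H\sum_{\theta:\,F/\theta\cong H}\mu(\theta)=\Aut F\sum_{\sigma:\,H\fr\sigma\cong F}\mu(\sigma,\top).
\]
Multiply by $\Phi(F)/(\Aut F\cdot\Aut H)$, sum over $F$, and compare with~\eqref{eq:lovasz}.
\end{proof}

\begin{lemma}\label{lem:extract}
Let $H$ have $k$ edges and no isolated vertices, let $F$ be a minor of $H$, and let $G$ be a non-empty $F$-coloured graph. Then $a(\Phi,H)\cdot\cp{F\to G}$ is an integer linear combination of numbers $\es{\Phi,k\to G'}$ with $|V(G')|\le2k^2|V(G)|$. The coefficients and the graphs $G'$ can be computed in time $f(k)\cdot|G|^{O(1)}$.
\end{lemma}
\begin{proof}
We first pass from $F$ to $H$. Fix connected branch sets $B_x\subseteq V(H)$ for $x\in V(F)$, and choose for each edge $xy$ of $F$ one edge of $H$ between $B_x$ and $B_y$. Build an $H$-coloured graph as follows. Each vertex in $B_x$ receives a copy of the colour class of $x$, and every other vertex of $H$ receives a class of size one. An edge inside a branch set becomes the perfect matching that joins identical copies. The edge chosen for $xy$ receives the edges of $G$ of colour $xy$. All other edges of $H$ become complete bipartite graphs. This preserves the count and multiplies the number of vertices by at most $2k$.

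We may thus assume that $G$ is $H$-coloured, by $c$ say. Call $A\subseteq E(G)$ \emph{colourful} if it has exactly one edge of each colour. Such a set defines a fracture $\pi(A)$ of $H$: two edges at $v$ lie in the same block if the edges of $A$ with those colours share their end of colour $v$. Then $G[A]\cong H\fr\pi(A)$, and the sets with $\pi(A)=\top$ are counted by $\cp{H\to G}$.

For a fracture $\sigma$, form $G_\sigma$ by replacing each vertex $x$ with the vertices $(x,B)$, $B\in\sigma_{c(x)}$, and attaching each edge at $x$ to the block that contains its colour. This multiplies the number of vertices by at most $k$, and $G_\sigma[A]\cong H\fr(\pi(A)\wedge\sigma)$. Let $N_\sigma$ be the number of colourful $A$ for which $G_\sigma[A]$ satisfies $\Phi$. By~\eqref{eq:inv},
\[
\sum_\sigma\mu(\sigma,\top)N_\sigma=\sum_A\ \sum_{\tau\le\pi(A)}a(\Phi,H\fr\tau)\sum_{\sigma\ge\tau}\mu(\sigma,\top)=a(\Phi,H)\cdot\cp{H\to G},
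\]
since the innermost sum is $1$ for $\tau=\top$ and $0$ otherwise. Finally, by inclusion and exclusion,
\[
N_\sigma=\sum_{J\subseteq E(H)}(-1)^{|J|}\,\es{\Phi,k\to G_\sigma-J},
\]
where $G_\sigma-J$ arises by deleting all edges with a colour in $J$.
\end{proof}

\section{Edge-Transitive Expanders of $p$-Groups}\label{sec:exp}
Fix a prime $p$. Put $d=p$ if $p$ is odd, and $d=4$ if $p=2$. We generate a group by a cyclic sequence of elementary matrices, as in the work of Kaufman and Oppenheim~\cite{KO}. We then adjoin the cyclic shift to obtain two generators, a device also used by Caprace and Kassabov~\cite{CK}.

We use three standard facts about Kazhdan's property~(T), all treated in~\cite{BHV}. For $d\ge3$, the group $\mathrm{SL}_d(\Fp[t])$ has property~(T), being a lattice in $\mathrm{SL}_d(\Fp(\!(1/t)\!))$. A group has property~(T) if and only if a given subgroup of finite index does. The Cayley graphs of the finite quotients of a group with property~(T), with respect to a fixed finite generating set, are expanders.

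\subsection{A Two-Generator Group with Property (T)}
Index rows and columns by $0,\dots,d-1$, read modulo $d$. For $i\ne j$, let $e_{ij}(f)=I+fE_{ij}$ be the elementary matrix. In $\mathrm{GL}_d(\Fp[s])$, let $a=e_{01}(s)$, and let $b$ be the permutation matrix with $bE_{ij}b^{-1}=E_{i+1,j+1}$.

\begin{lemma}\label{lem:T}
The group $\Lambda=\langle a,b\rangle$ is infinite and has property~(T).
\end{lemma}
\begin{proof}
The conjugates $e_{i,i+1}(s)=b^iab^{-i}$ generate a normal subgroup $\Delta$ of index at most $d$. We show that $\Delta$ is isomorphic to the group $U$ of matrices in $\mathrm{SL}_d(\Fp[t])$ that are upper unitriangular modulo $t$. This suffices, as $U$ has finite index in $\mathrm{SL}_d(\Fp[t])$.

First, $\Delta$ contains $e_{ij}(s^m)$ whenever $i\ne j$, $m\ge1$ and $m\equiv j-i\pmod d$. For $m=1$ these are the generators. For $m\ge2$, put $\delta=1$ if $j\ne i+1$. If $j=i+1$, then $m>d$, and we put $\delta=2$. In both cases $\delta<m$ and the indices $i,i+\delta,j$ are distinct. So the claim follows by induction from
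\[
e_{ij}(s^m)=[e_{i,i+\delta}(s^\delta),\,e_{i+\delta,j}(s^{m-\delta})].
\]

Second, $U$ is generated by the $e_{ij}(t^m)$ with $m\ge0$ for $i<j$, and $m\ge1$ for $i>j$. Indeed, let $g\in U$ with $g_{i0}\ne0$ for some $i>0$. If $\deg g_{00}\ge\deg g_{i0}$, subtract a multiple of row $i$ from row $0$ to lower the degree of $g_{00}$. Otherwise subtract $\gamma t^m$ times row $0$ from row $i$, with $\gamma\in\Fp$ and $m\ge1$, to lower the degree of $g_{i0}$. These operations keep $g$ in $U$, so $g_{00}$ stays non-zero, and the process ends with $g_{i0}=0$ for all $i>0$. Now $g_{00}$ is a unit congruent to $1$ modulo $t$, hence equal to $1$. Clear the rest of row $0$ by multiplying on the right by matrices $e_{0j}(f)$, and repeat with the lower right block.

Finally, put $t=s^d$ and conjugate by $\mathrm{diag}(1,s^{-1},\dots,s^{-(d-1)})$. This sends $e_{ij}(t^m)$ to $e_{ij}(s^{dm+j-i})$. The generators of $U$ thus become exactly the matrices of the first step, so $U$ is mapped onto $\Delta$.
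\end{proof}

\subsection{Congruence Quotients and Coset Graphs}
Let $\Gamma_n$ be the image of $\Lambda$ modulo $s^n$. The group $\Gamma_1=\langle b\rangle$ has order $d$. The kernel of $\Gamma_{n+1}\to\Gamma_n$ embeds in the additive group of $d\times d$ matrices over $\Fp$, via $I+s^nM\mapsto M$. Hence each $\Gamma_n$ is a $p$-group, and
\begin{equation}\label{eq:growth}
|\Gamma_n|\le|\Gamma_{n+1}|\le p^{d^2}|\Gamma_n|.
\end{equation}
The orders tend to infinity, because distinct elements of the infinite group $\Lambda$ differ modulo some power of $s$. For $n\ge2$, the images of $a$ and $b$ have orders $p$ and $d$. They generate subgroups with trivial intersection, as reduction modulo $s$ shows.

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Take the groups $\Gamma_n$ with $n\ge2$. Since $p$ is odd, the four elements $a^{\pm1},b^{\pm1}$ are distinct. The Cayley graphs are expanders by Lemma~\ref{lem:T}.
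\end{proof}

For $n\ge2$, let $X_n$ be the bipartite graph with sides $L=\Gamma_n/\langle a\rangle$ and $R=\Gamma_n/\langle b\rangle$, and with an edge $\{g\langle a\rangle,g\langle b\rangle\}$ for each $g\in\Gamma_n$. These edges are distinct. The degrees are $p$ on $L$ and $d$ on $R$. Left multiplication is a regular (that is, free and transitive) action of $\Gamma_n$ on the edges. It preserves the sides and has cyclic vertex stabilisers.

\begin{lemma}\label{lem:X}
For every prime $p$, the graphs $X_n$ are expanders.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:T}, the Cayley graphs of the $\Gamma_n$ with respect to $\{a^{\pm1},b^{\pm1}\}$ are expanders, with constant $h$ say. Let $(U,U')$ be a bipartition of $V(X_n)$, and let $\partial$ be the set of crossing edges. By symmetry we may assume that the set $S\subseteq\Gamma_n$ of edges inside $U$ satisfies $|S|\le|\Gamma_n|/2$. In the Cayley graph, $S$ has at least $h|S|/4$ neighbours outside $S$. Each of them shares a vertex of $X_n$ with an edge of $S$, and so lies in $\partial$. Therefore $|U|\le2|S|+|\partial|\le(1+8/h)|\partial|$.
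\end{proof}

\section{Lower Bounds for (Modular) Subgraph Counting}
By Lemmas~\ref{lem:coef} and~\ref{lem:extract}, we need graphs that have a non-zero indicator and a rich supply of minors. We give a criterion that produces such graphs, apply it to types~II and~III, and then deduce the theorems.

\subsection{A Four-Term Criterion}
Let a finite $p$-group $\Gamma$ act on a graph $H$ by automorphisms. Let $X$ be an invariant bipartite subgraph without isolated vertices, with invariant sides $L$ and $R$. We call $(H,X,\Gamma)$ a \emph{symmetric triple} if
\begin{itemize}
\item $\Gamma$ acts regularly on $E(X)$, and
\item for each $w\in V(X)$, the stabiliser $\Gamma_w$ is cyclic and fixes every edge of $E(H)\setminus E(X)$ at $w$.
\end{itemize}
Then $\Gamma$ is transitive on $L$ and on $R$, and $\Gamma_w$ acts regularly on the $X$-edges at $w$. Let $d_L$ and $d_R$ be the degrees of $X$ on the two sides.

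For a divisor $\alpha$ of $d_L$, define a fracture $\lambda$ of $H$ as follows. At $w\in L$, the $X$-edges are partitioned into the orbits of the unique subgroup of order $\alpha$ of $\Gamma_w$. The remaining edges at $w$, if there are any, form one further block. Vertices outside $L$ are not split. For a divisor $\beta$ of $d_R$, define $\rho$ in the same way on $R$. Both fractures are $\Gamma$-invariant. Put
\[
D=\Phi(H)-\Phi(H\fr\lambda)-\Phi(H\fr\rho)+\Phi(H\fr(\lambda\wedge\rho)).
\]

\begin{lemma}\label{lem:four}
If $D\not\equiv0\pmod p$, then $H$ has a fracture $\tau$ with $a(\Phi,H\fr\tau)\not\equiv0\pmod p$ and the following property. At each $w\in V(X)$, the partition that $\tau_w$ induces on the $X$-edges consists of the orbits of a subgroup of $\Gamma_w$. This subgroup has order at least $\min(p\alpha,d_L)$ if $w\in L$, and at least $\min(p\beta,d_R)$ if $w\in R$.
\end{lemma}
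\begin{proof}
Applying~\eqref{eq:inv} to each of the four terms gives
\[
D=\sum_{\tau\not\le\lambda,\ \tau\not\le\rho}a(\Phi,H\fr\tau).
\]
The group $\Gamma$ permutes the fractures in this sum, and fractures in one orbit give isomorphic graphs. Every non-trivial orbit has size divisible by $p$. So some $\Gamma$-invariant $\tau$ in the sum has $a(\Phi,H\fr\tau)\not\equiv0\pmod p$.

Since $\tau\not\le\lambda$, the partition $\tau_w$ fails to refine $\lambda_w$ for some $w\in L$. By invariance and transitivity, this holds for every $w\in L$. The partition induced by $\tau_w$ on the $X$-edges is invariant under the regular action of the cyclic group $\Gamma_w$. It therefore consists of the orbits of a subgroup $K\le\Gamma_w$.

Suppose that a block of $\tau_w$ contains both an $X$-edge and an edge outside $X$. The latter edge is fixed by $\Gamma_w$, so the block is $\Gamma_w$-invariant and contains all $X$-edges at $w$. Thus $|K|=d_L$. If there is no such block, then $\tau_w$ can fail to refine $\lambda_w$ only because $K$ is not contained in the subgroup of order $\alpha$. The subgroups of a cyclic $p$-group form a chain, so $|K|\ge p\alpha$. The argument for $R$ is the same.
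\end{proof}

\subsection{Properties that Fail on a Matching}
Let $\Phi$ be hereditary of type~II, and fix $t$ with $\Phi(M_t)=0$. No graph satisfying $\Phi$ has an induced copy of $M_t$.

\begin{lemma}\label{lem:turan}
A $k$-edge graph satisfying $\Phi$ has no matching with more than $\sqrt{2tk}$ edges.
\end{lemma}
\begin{proof}
Take a matching with $\nu$ edges, and call two of them adjacent if an edge of the graph joins them. This auxiliary graph has $\nu$ vertices and at most $k-\nu$ edges. By Tur\'an's theorem it has an independent set of size at least $\nu^2/(\nu+2(k-\nu))\ge\nu^2/(2k)$. Such a set is an induced matching, so $\nu^2/(2k)<t$.
\end{proof}

\begin{proposition}\label{prop:dense}
Let $p$ be any prime. For every $r\ge1$ there is a graph with $O(r^2)$ edges and no isolated vertices that contains $K_{r,r}$ and has a non-zero indicator modulo $p$.
\end{proposition}
\begin{proof}
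We begin with a Ramsey argument, as in~\cite{CM}. Let $j\ge t$, and take a very large matching $x_1y_1,x_2y_2,\dots$ in a graph satisfying $\Phi$. Colour each pair $i<i'$ by recording which of $x_ix_{i'}$, $y_iy_{i'}$, $x_iy_{i'}$ and $y_ix_{i'}$ are edges. Pass to $2j$ indices on which the colour is constant. At least one of the four pairs is an edge, since $M_t$ is excluded. If one of the first two is, we find $K_j$. Otherwise we find an induced $K_{j,j}$, with one side among the first $j$ indices and the other among the last $j$. By heredity, $\Phi$ holds on all cliques or on all bicliques.

Enlarge $t$ to a power of $p$. Let $\alpha=\beta$ be the least power of $p$ that is at least $r$, and put $q=t\alpha$. Let $X=K_{q,q}$, where $L$ and $R$ are copies of $\mathbb Z_q$, and let the two factors of $\Gamma=\mathbb Z_q^2$ translate the two sides. Let $H$ be either $X$ or the clique on $L\cup R$, chosen so that $\Phi(H)=1$. The stabiliser of a vertex is cyclic and fixes that vertex's side pointwise, so $(H,X,\Gamma)$ is a symmetric triple.

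In $H\fr(\lambda\wedge\rho)$, the $X$-edges form $t^2$ components isomorphic to $K_{\alpha,\alpha}$. This graph has an induced $M_t$ and so violates $\Phi$. Exchanging the sides shows that $H\fr\lambda\cong H\fr\rho$. Hence $D=1-2\Phi(H\fr\lambda)=\pm1$.

Let $\tau$ be given by Lemma~\ref{lem:four}. Its subgroups contain those of order $\alpha$, so each of the above copies of $K_{\alpha,\alpha}$ is also present in $H\fr\tau$. This graph has at most $2q^2=O(r^2)$ edges.
\end{proof}

\subsection{Properties that Hold on All Matchings}
Let $\Phi$ be hereditary and not trivially true. We treat two settings together:
\begin{enumerate}
\item[(a)] $p$ is odd and $\Phi$ holds on all matchings;
\item[(b)] $p=2$ and $\Phi$ holds on all bipartite graphs.
\end{enumerate}

\begin{proposition}\label{prop:sparse}
In both settings, for every sufficiently large $k$, there is a graph with $k$ edges and no isolated vertices that has a non-zero indicator modulo $p$ and contains a graph $X_n$ with $\Omega(k)$ vertices.
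\end{proposition}
\begin{proof}
\emph{Step 1: choosing a forbidden graph.}
A \emph{layout} of a graph $F$ is a pair $(Z,W)$ of disjoint vertex sets such that
\begin{itemize}
\item every component of $F-Z-W$ is a star, possibly a single vertex;
\item no edge joins $Z$ and $W$;
\item in setting~(a), $W$ is a union of components of $F$ isomorphic to $K_2$, and in setting~(b), $W$ is independent.
\end{itemize}
Its \emph{weight} is $(|Z|,m,c)$, where $m$ is the largest number of edges in one of the stars and $c$ is the number of stars with $m$ edges. We put $m=c=0$ if there are no stars. Every graph has the layout $(V(F),\emptyset)$. Among all graphs violating $\Phi$ and all their layouts, choose $F$ and $(Z,W)$ of lexicographically least weight.

We claim that $m\ge1$. Suppose that $m=0$. If $Z=\emptyset$, then $F$ is a matching with isolated vertices in setting~(a), and is bipartite in setting~(b). Both contradict $\Phi(F)=0$. If there is some $z\in Z$, then deleting $Z\setminus\{z\}$ and $W$ leaves a star centred at $z$ and some isolated vertices. So $(Z\setminus\{z\},W)$ is a layout of smaller weight, again a contradiction.

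Let $uv$ be an edge of a star with $m$ edges. Deleting it splits that star into two stars $S_u\ni u$ and $S_v\ni v$, each with fewer than $m$ edges.

\medskip\noindent\emph{Step 2: copying the two stars.}
Given a large $k$, choose $n\ge2$ maximal with $(|E(F)|+1)\,|\Gamma_n|\le k$. Write $\Gamma=\Gamma_n$, $X=X_n$ and $N=|\Gamma|$. By~\eqref{eq:growth} we have $N=\Omega(k)$, so $X$ has $\Omega(k)$ vertices.

In $F-uv$, replace each of $S_u$ and $S_v$ by $N$ disjoint copies, each joined to $Z\cup W$ exactly as the original was. The result has at most $N|E(F)|$ edges. Add isolated edges until there are $k-N$ edges, and call the graph $C$. We claim that $\Phi$ holds on the following graphs:
\begin{itemize}
\item in setting~(a), the disjoint union of $C$ and any matching;
\item in setting~(b), any graph obtained from $C$ by first adding a set $I$ of isolated vertices, and then an independent set $W'$ whose neighbours are copies of $u$, copies of $v$ or vertices of $I$.
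\end{itemize}
To see this, extend the layout of $F$ while keeping $Z$. In setting~(a), put all new isolated edges into $W$. In setting~(b), put $W'$ and one end of each new isolated edge into $W$; the other ends and the vertices of $I$ become single-vertex stars. In both settings, one star with $m$ edges has been replaced by stars with fewer edges. The weight has decreased, so the claim follows from the choice of $F$.

\medskip\noindent\emph{Step 3: inserting the expander.}
For $x,y\in\{u,v\}$, identify $L$ with a set of copies of $x$ in $C$, and $R$ with a disjoint set of copies of $y$. There are enough copies, since $|L|+|R|\le N$. Let $H_{xy}$ be $C$ together with the edges of $X$. It has $k$ edges.

Let $\Gamma$ permute the stars that meet $X$ as it permutes $V(X)$, and let it fix all other vertices. This is an action by automorphisms. The stabiliser of $w\in V(X)$ fixes the star containing $w$ and the set $Z\cup W$ pointwise. It therefore fixes every edge of $C$ at $w$, and $(H_{xy},X,\Gamma)$ is a symmetric triple.

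Take an edge of $X$ in $H_{uv}$. The two stars containing its ends, together with the vertices of $F$ outside $S_u$ and $S_v$, induce a copy of $F$. Hence
\begin{equation}\label{eq:top}
\Phi(H_{uv})=0.
\end{equation}

\medskip\noindent\emph{Step 4: evaluating the four terms.}
In setting~(a), take $\alpha=\beta=1$. Let $C_x$ be $C$ with $p$ pendant edges attached to each of $N/p$ copies of $x$. Up to isolated vertices, we have $H_{xy}\fr\rho\cong C_x$ and $H_{xy}\fr\lambda\cong C_y$, and $H_{xy}\fr(\lambda\wedge\rho)$ is the disjoint union of $C$ and $M_N$. By Step~2, the value of $D$ for $H_{xy}$ is
\[
D_{xy}=\Phi(H_{xy})-\Phi(C_x)-\Phi(C_y)+1.
\]
If $\Phi(C_u)=\Phi(C_v)=1$, then $D_{uv}=-1$ by~\eqref{eq:top}. Otherwise $\Phi(C_x)=0$ for some $x\in\{u,v\}$, and then $D_{xx}\in\{1,2\}$. As $p$ is odd, one of the graphs $H_{xy}$ has $D\not\equiv0\pmod p$.

In setting~(b), use $H_{uv}$ with $\alpha=d_L$ and $\beta=d_R$. Now $\lambda$ detaches the side $L$ of $X$ from $C$ and leaves $X$ intact, and $\rho$ does the same for $R$. Up to isolated vertices, all three fractured graphs are covered by Step~2. For $\lambda$ or $\rho$, take the detached side as $W'$. For $\lambda\wedge\rho$, take the two detached sides as $I$ and $W'$. Thus $D=0-1-1+1=-1$.

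In both settings, $\min(p\alpha,d_L)=d_L$ and $\min(p\beta,d_R)=d_R$. Lemma~\ref{lem:four} therefore gives a fracture $\tau$ that keeps the $X$-edges together at every vertex and has $a(\Phi,H_{xy}\fr\tau)\not\equiv0\pmod p$. The graph $H_{xy}\fr\tau$ has $k$ edges and contains $X$.
\end{proof}

\subsection{The Full Classification}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
By their definitions, the three types are disjoint and cover all cases.

\emph{Upper bounds.} If $\Phi$ is trivially true, the count is $\binom{|E(G)|}{k}$. This is a linear combination of homomorphism counts from matchings, so $\tw_\Phi(k)\le1$. A graph $F$ with matching number $\nu$ has a vertex cover of size $2\nu$. So does each quotient in~\eqref{eq:lovasz}, which therefore has treewidth at most $2\nu$. Hence $\tw_\Phi$ is bounded for type~I, and is $O(\sqrt k)$ for type~II by Lemma~\ref{lem:turan}. For every property, the graphs in~\eqref{eq:hom} have at most $2k$ vertices, so $\tw_\Phi(k)\le2k$. The algorithms follow by evaluating~\eqref{eq:hom}.

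\emph{Treewidth lower bounds.} Apply Lemma~\ref{lem:coef} to the graphs of Propositions~\ref{prop:dense} and~\ref{prop:sparse}, with $p=3$. For type~II, use that $K_{r,r}$ has treewidth $r$. For type~III, use Lemma~\ref{lem:X} and the fact that expanders have linear treewidth.

\emph{Reductions.} Given a graph $F$, enumerate the graphs without isolated vertices by increasing number of edges, until one is found that has $F$ as a minor and has a non-zero indicator. This search is effective because $\Phi$ is computable. For type~II and $F=K_r$, it stops at $k=O(r^2)$, since $K_r$ is a minor of $K_{r,r}$. For type~III and any $F$ with $O(\ell)$ vertices and edges, it stops at $k=O(\ell\log\ell)$, by Proposition~\ref{prop:sparse} and the minor theorem for expanders. Lemma~\ref{lem:extract} then gives a size-preserving reduction that computes $\cp{F\to\cdot}$.

To count the $r$-cliques of a graph $G$, order its vertices. Form the $K_r$-coloured graph $G^*$ on $\{1,\dots,r\}\times V(G)$ that joins $(i,x)$ and $(j,y)$ whenever $i<j$, $x<y$ and $xy\in E(G)$. Then $\cp{K_r\to G^*}$ is the number of $r$-cliques. This proves $\#\Wone$-hardness for both types, and the reduction claimed for type~II.

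Finally, let $\Phi$ have type~III. Expand $\es{\Psi,\ell\to G}$ as in~\eqref{eq:hom}. Each term is a graph $F$ with at most $\ell$ edges and $2\ell$ vertices. It satisfies $\Hom{F\to G}=\cp{F\to F\times G}$, where $F\times G$ is the tensor product, coloured by its first coordinate. So every term can be computed with $k=O(\ell\log\ell)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:odd} and~\ref{thm:two}]
For type~I we compute the exact count and reduce it modulo $p$. In each of the other cases, Proposition~\ref{prop:dense} or~\ref{prop:sparse} applies with the given prime. Thus for every $r$ there is a graph with a $K_r$-minor whose indicator is invertible modulo $p$, and we find one by the search above. The identity in Lemma~\ref{lem:extract} has integer coefficients. It therefore yields $\cp{K_r\to G^*}$ modulo $p$ from queries to $\#_p\ES(\Phi)$.
\end{proof}

\begin{corollary}
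Let $\Phi$ be one of the properties of being bipartite, triangle-free, perfect, or $j$-colourable for a fixed $j\ge2$. Then $\#\ES(\Phi)$ is $\#\Wone$-hard, and $\#_p\ES(\Phi)$ is $\mathsf{Mod}_p\Wone$-hard for every prime $p$.
\end{corollary}
\begin{proof}
Each of these properties is computable and hereditary, is not trivially true, and holds on all bipartite graphs. Apply Theorems~\ref{thm:main}, \ref{thm:odd} and~\ref{thm:two}.
\end{proof}

\end{document}
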